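\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Bifurcation of closed orbits without non-degeneracy]{Bifurcation of closed orbits without non-degeneracy,\\ with application to the Schwarzschild metric}
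\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nearly integrable Hamiltonian systems, closed orbits, apsidal angle, Poincar\'e--Birkhoff theorem, linking numbers, Schwarzschild metric}

\begin{abstract}
We study closed orbits of prescribed energy for perturbations of a rotationally symmetric Hamiltonian with two degrees of freedom. The perturbation is only required to be small, of size $\eps$, in the $\cC^1$ norm, and no non-degeneracy is assumed. Given two unperturbed tori, we prove that every rational number lying between their rotation numbers, up to a margin $C\sqrt\eps$ independent of the denominator, is realized by two closed orbits whose angular momentum stays between those of the tori. The order of the margin and the number two are optimal. In particular, infinitely many closed orbits bifurcate from a torus, for all small perturbations, exactly when the apsidal angle is not locally constant. This improves a theorem of Boscaggin, Dambrosio and Feltrin. For the Schwarzschild metric we cover all the energies of bound motion, and we obtain a whole half-line of rotation numbers with a single smallness threshold.
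\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A bounded motion in a central field is closed when its apsidal angle is a rational multiple of $2\pi$. Unless this angle is constant, as it is for the Kepler problem, an energy level thus carries infinitely many families of closed orbits. The bound timelike geodesics of the Schwarzschild metric are a basic example.

A perturbation which breaks the symmetry usually destroys these families, leaving a few orbits of each. It is classical to prove this for one family at a time, but the admissible size of the perturbation then shrinks as the period grows. In this paper we determine when the size can be chosen independently of the period, and we locate the surviving orbits.

\subsection{State of the art}

Consider the Hamiltonian
\begin{equation}\label{H0}
\cH_0(r,\vartheta,p_r,p_\vartheta)=\frac12\Bigl(\alpha(r)p_r^2+\frac{p_\vartheta^2}{r^2}\Bigr)-V(r),
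\end{equation}
with $\alpha>0$ and $V$ smooth, on a fixed energy level $H^*$. Let $\cT_L$ be the invariant torus with angular momentum $p_\vartheta=L$, let $\Theta(H^*,L)$ be its apsidal angle, and call
\[
\rho(L)=\frac{\Theta(H^*,L)}{2\pi}
\]
its rotation number. A closed orbit has type $(p,q)$ if it makes $p$ revolutions and $q$ radial oscillations in its minimal period.

Boscaggin, Dambrosio and Feltrin \cite[Theorem~3.3]{BDF} proved that, if $\rho(L^*)$ is rational and
\begin{equation}\label{nondeg}
\rho'(L^*)\neq0,
\end{equation}
then a smooth family $\cH_0+\eps\widetilde\cH$ has, for small $\eps$, two closed orbits of energy $H^*$ and type $(p,q)$ for all $p/q$ in some neighborhood of $\rho(L^*)$. They use Moser's theorem to find an invariant annulus for a return map, and apply the Poincar\'e--Birkhoff theorem inside it. The first step needs both \eqref{nondeg} and smallness of several derivatives of the perturbation.

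Other classical tools relax one of these requirements. If \eqref{nondeg} holds and the perturbation is $\cC^2$-small, the return map is a monotone twist map. Aubry--Mather theory then provides periodic orbits with bounds independent of the period; see \cite{Ka}, and \cite{BK,He} for convex systems in higher dimension. KAM theory also tolerates degeneracies of finite order \cite{Ru}, for perturbations which are small in a much stronger sense. Bifurcation from periodic manifolds \cite{We} and the Poincar\'e--Birkhoff theorem for non-invariant annuli \cite{FSZ} give finitely many types for a given perturbation. The same is true of the recent results on circular and spatial orbits in \cite{BFP1,BFP2}, which also rest on non-degeneracy conditions.

For the Schwarzschild metric, the perturbative point of view was developed by Xue \cite{Xu}. In \cite[Section~4]{BDF}, condition \eqref{nondeg} is verified for particle energies with $25/27<E^2<1$ and for a dense set of angular momenta in an interval $(4M,L_E)$.

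\subsection{Our contribution and plan of the paper}

Our main result, Theorem~\ref{main}, says that if $\|\cH-\cH_0\|_{\cC^1}\le\eps$ and
\[
\rho(L_1)+C\sqrt\eps\le\frac pq\le\rho(L_2)-C\sqrt\eps,
\]
then $\cH$ has two closed orbits of energy $H^*$ and type $(p,q)$ along which $p_\vartheta$ stays between $L_1$ and $L_2$. Nothing is assumed on $\rho$, which may oscillate or be flat. As a consequence, a compact interval of rotation numbers survives all small perturbations if and only if it lies in the interior of the range of $\rho$ (Corollary~\ref{cor}). The order $\sqrt\eps$ and the multiplicity are optimal, and $\cC^1$ cannot be replaced by $\cC^0$ (Remark~\ref{sharp}).

In this generality the return map is only $\cC^0$-close to an integrable one, so that neither invariant curves nor a monotone twist are available. One can cut off the perturbation and apply the Poincar\'e--Birkhoff theorem to the truncated system. However, an orbit of period much larger than $1/\eps$ has time to drift into the region where the system has been changed. The problem is to select orbits which do not drift.

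We solve it in Section~\ref{sec2}. We remove from the annulus the periodic points of two auxiliary types, of period about $\eps^{-1/2}$, and apply a Poincar\'e--Birkhoff argument in a covering of what is left. This gives orbits of type $(p,q)$ which are linked with the auxiliary ones as in the integrable case. We then show, by inserting a Dehn twist and using a transverse foliation, that such orbits cannot drift. The ingredients come from surface dynamics: disk chains are due to Franks \cite{Fr}, annular coverings are a standard device (see for instance \cite{FH}), and transverse foliations, together with the monotonicity of winding numbers along their leaves, are due to Le Calvez \cite{LC}. To our knowledge, the resulting confinement estimate is new.

Section~\ref{sec3} contains the main theorem and its consequences. In Section~\ref{sec4} we turn to the Schwarzschild metric, in the full range $8/9<E^2<1$ of bound motion. We check that \eqref{nondeg} holds on every torus, and that $\rho$ ranges over a half-line $(\rho_E,+\infty)$. We then show that, for any $\rho_0>\rho_E$, all the types with $p/q\ge\rho_0$ survive simultaneously, although the corresponding tori accumulate on a separatrix. As in \cite{BDF}, only perturbations preserving the equatorial plane are considered.

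\section{Confined periodic orbits of area-preserving maps of the annulus}\label{sec2}

Let $\A=(\R/\Z)\times[a,b]$, with coordinates $(x,y)$, and let $T(x,y)=(x+1,y)$. We refer to $y$ as the height. A $\cC^1$ diffeomorphism $F$ of $\R\times[a,b]$ is \emph{admissible} if it commutes with $T$, preserves $dx\wedge dy$, and acts on each boundary line as a translation. We denote by $f$ the induced map of $\A$, and we use the same letter for a subset of $\A$ and for its preimage in the strip. By Stokes' theorem, $f$ preserves the integral of $y\,dx$ along closed curves.

For integers $m$ and $n\ge1$, not necessarily coprime, $z$ is an \emph{$(m,n)$-point} if $F^nz=T^mz$; we then set $\rot(z)=m/n$. Throughout the paper, fractions written as $p/q$ are in lowest terms, with $q\ge1$.

\begin{theorem}\label{annulus}
Let $\rho\colon[a,b]\to\R$ be Lipschitz with constant $\ell>0$, let $n\ge1$ be an integer, and let
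\[
F(x,y)=\bigl(x+\rho(y)+\mu_1(x,y),\,y+\mu_2(x,y)\bigr),\qquad|\mu_1|\le\frac1n,\quad|\mu_2|\le\frac1{\ell n^2},
\]
be admissible. If $\rho(a)+12/n<p/q<\rho(b)-12/n$, then $f$ has two distinct orbits of $(p,q)$-points contained in $\{y_-\le y\le y_+\}$, where
\[
y_-=\min\Bigl\{y:\rho(y)\ge\frac pq-\frac{12}n\Bigr\},\qquad y_+=\max\Bigl\{y:\rho(y)\le\frac pq+\frac{12}n\Bigr\}.
\]
\end{theorem}

The proof uses linking numbers. Embed $\A$ in $\C$ by $e(x,y)=\exp(y+2\pi ix)$. Choose an isotopy $(F_t)_{t\in[0,1]}$ from the identity to $F$, made of homeomorphisms commuting with $T$. For $w\ne z$ in $\A$, let $\omega(w,z)$ be the variation of $\frac1{2\pi}\arg\bigl(e(F_tz)-e(F_tw)\bigr)$ over $[0,1]$. If $w$ and $z$ have a common period $N$, set
\[
\lk(w,z)=\frac1N\sum_{i=0}^{N-1}\omega(f^iw,f^iz).
\]
For an integrable map and points of different heights, this is the rotation number of the higher point. We say that $w$ is \emph{simply linked} with $z$ if
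\[
\lk(w,z)\in\{\rot(w),\rot(z)\}.
\]
The reflection $(x,y)\mapsto(-x,-y)$ replaces $e$ by $1/e$. It therefore changes the sign of rotation numbers and replaces $\lk(w,z)$ by $\lk(w,z)-\rot(w)-\rot(z)$. In particular, it preserves simple linking.

\subsection{Existence of simply linked orbits}

We need a form of the Poincar\'e--Birkhoff theorem in which the total area may be infinite. We derive it from Franks' lemma \cite[Proposition~1.3]{Fr}: \emph{let $\Phi$ be an orientation-preserving homeomorphism of $\R^2$ with isolated fixed points, and let $U_i$, $i\in\Z/N\Z$, be pairwise disjoint open disks with $\Phi(U_i)\cap U_i=\emptyset$ and $\Phi(U_i)\cap U_{i+1}\neq\emptyset$; then $\Phi$ has a fixed point of positive index.}

\begin{lemma}\label{PB}
Let $\Phi$ be a homeomorphism of $\R\times[0,h]$ which commutes with $T$, preserves both boundary lines, and moves every point of the upper one to the right and every point of the lower one to the left. Suppose that on $(\R/\Z)\times(0,h)$ it induces a $\cC^1$ diffeomorphism preserving the integrals along closed curves of a smooth $1$-form $\lambda$, where $d\lambda$ is an area form. If $\Fix\Phi$ is finite modulo $T$, then $\Phi$ has fixed points of both positive and negative index.
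\end{lemma}

\begin{proof}
The vector $\Phi(z)-z$ has constant direction on each boundary line, so the indices add up to zero modulo $T$. It is thus enough to reach a contradiction assuming that no index is positive.

Extend $\Phi$ to $\R^2$ as follows. For $y\ge h$ it preserves each horizontal line, and acts on it by interpolating linearly in $y$ between its action at height $h$ and the translation by $\sqrt2$, which is used for $y\ge h+1$. For $y\le0$ do the same with $-\sqrt2$. No fixed point is created. Let
\[
X=(\R\times[-1,h+1])\setminus\Fix\Phi,\qquad X_-=\R\times[-1,0],\qquad X_+=\R\times[h,h+1].
\]
Take a $T$-invariant, locally finite triangulation of $X$ in which each closed triangle is disjoint from its image. Write $\Delta\to\Delta'$ if $\Phi(\Delta)\cap\Delta'\ne\emptyset$, and call a finite sequence of consecutive arrows a chain.

\emph{There is no closed chain.} Otherwise let $\Delta_i$, $i\in\Z/N\Z$, be a shortest one. Then $\Delta_i\to\Delta_j$ only for $j=i+1$. Pick $z_i\in\Delta_i\cap\Phi^{-1}(\Delta_{i+1})$. The points $z_i$ and $\Phi(z_{i-1})$ belong to no $\Delta_j$ with $j\neq i$. Joining them through the interior of $\Delta_i$, we get pairwise disjoint arcs, possibly reduced to points. Thin neighborhoods of these arcs contradict Franks' lemma.

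\emph{Some chain goes from a triangle meeting $X_-$ to a triangle meeting $X_+$.} Let $Y$ be the union of the triangles meeting $X_-$ and of those reached from them by chains. It is $T$-invariant and closed in $X$, and $\Phi(Y)$ lies in the interior of $Y$ relative to $X$. In particular, $Y$ is a neighborhood of $X_-=\Phi(X_-)$. If $Y$ missed $X_+$, we would have
\[
\int_{(\R/\Z)\times(0,h)}\bigl(\mathbf 1_{\Phi^{-1}(Y)}-\mathbf 1_Y\bigr)\,d\lambda=0.
\]
Indeed, this holds with $\{y\le h/2\}$ in place of $Y$ by Stokes' theorem, the indicator functions of the two sets differ by a compactly supported function, and $\Phi$ preserves $d\lambda$. But the integrand is non-negative, and it equals $1$ on an open set near any boundary point of $Y$ in the connected space $X$. This proves the claim. In the same way, some chain goes from $X_+$ to $X_-$.

Finally, only finitely many triangles meet $X_+$, modulo $T$. Hence pseudo-orbits in $X_+$ with small enough jumps give rise to chains. Such a pseudo-orbit can climb from any point to height $h+1$, follow the irrational translation as long as we wish, and descend to any prescribed point modulo $T$. So, if $\Delta$ and $\Delta'$ meet $X_+$, there are chains from $\Delta$ to $T^k\Delta'$ with $k$ arbitrarily large. The same holds in $X_-$ with $-k$ arbitrarily large. Together with the previous claim, this gives chains from one triangle $\Delta$ to both $T^k\Delta$ and $T^{-l}\Delta$, for some $k,l>0$. Concatenating $l$ translates of the first and $k$ translates of the second, we obtain a closed chain, a contradiction.
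\end{proof}

\begin{proposition}\label{existence}
Let $F$ be admissible, let $\Lambda\supset\partial\A$ be a compact set with $f(\Lambda)=\Lambda$, and let $(c_-,c_+)$ be a connected component of $[a,b]\setminus y(\Lambda)$. Assume that for each sign there are $\delta_\pm\in\bigl(0,\frac14(c_+-c_-)\bigr)$ and integers $j_\pm$ and $n_\pm\ge1$ such that
\begin{equation}\label{twist}
\max_{0\le i\le n_\pm}|y(F^iz)-y(z)|\le\delta_\pm,\qquad\pm\bigl(x(F^{n_\pm}z)-x(z)-j_\pm\bigr)>0,
\end{equation}
whenever $y(z)\in[c_-,c_+]$ and $|y(z)-c_\pm|\le2\delta_\pm$. If $j_-/n_-<p/q<j_+/n_+$, then $f$ has two distinct orbits of $(p,q)$-points in $\A\setminus\Lambda$, whose points are simply linked with every periodic point in $\Lambda$.
\end{proposition}

We use two classical facts of function theory. A quasiconformal homeomorphism of the open disk extends to a homeomorphism of the closed disk \cite[Chapter~III]{Ah}. A bounded holomorphic function on the disk which converges uniformly to a constant along a sequence of arcs, with diameters bounded away from zero, is constant (Koebe's lemma, \cite[Section~9.1]{Po}).

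\begin{proof}
\emph{Step 1. The covering.} Let $B=\R\times(c_-,c_+)$, and let $\Omega$ be the component of $(\R\times[a,b])\setminus\Lambda$ containing $B$, with complex coordinate $x+iy$. Let $P\colon S\to\Omega$ be its universal covering, and let $s\colon B\to S$ be a section of $P$. The surface $S$ is conformally a disk. Lift $T$ to the automorphism $\widehat T$ of $S$ with $\widehat Ts=sT$. In the hyperbolic metric of $\R\times(a,b)$ the displacement of $T$ is bounded away from zero. By the Schwarz--Pick lemma the same holds for $\widehat T$, which is therefore hyperbolic. So we may assume that
\[
S=\{\zeta\in\C:0<\operatorname{Im}\zeta<h\},\qquad\widehat T\zeta=\zeta+1,
\]
and we write $T$ for $\widehat T$.

Let $\Gamma_\pm$ be the line at height $c_\pm\mp2\delta_\pm$. Let $B'$ be the union of the closed strip between these lines and of the curves $F^i(\Gamma_\pm)$, $0\le i<n_\pm$. Each of these curves meets the corresponding line, by area preservation, so $B'$ is connected. By \eqref{twist}, $B'\cup F(B')\subset B$. Hence $F(\Omega)=\Omega$, and $F$ has a lift $\widehat F\colon S\to S$ with
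\begin{equation}\label{section}
\widehat F\circ s=s\circ F\quad\text{on }B'.
\end{equation}
It commutes with $T$, since $\widehat FT$ and $T\widehat F$ lift the same map and agree on $s(B')$. As $P$ is locally conformal, $\widehat F$ has bounded dilatation, like $F$. So it extends to the boundary of the disk $S$. The extension preserves orientation and fixes the attracting and the repelling fixed point of $T$. Thus $\widehat F$ is a homeomorphism of $\R\times[0,h]$ preserving each boundary line.

\emph{Step 2. Rotation on the boundary.} Choose $z_0=(x_0,c_+)\in\Lambda$, and set $c=c_+-4\delta_+$ and $\sigma=\{x_0\}\times[c,c_+)$. The $T$-invariant curve $s(\R\times\{c\})$ divides $S$ in two. Since $s$ preserves orientation, the upper part $S_+$ contains $s(\R\times(c,c_+))$. The path $s(\sigma)$ leaves every compact subset of $S/T$, because $z_0\notin\Omega$. So its imaginary part tends to $h$.

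We claim that $s(\sigma)$ converges to a point $\zeta_0$ of the upper boundary line. If not, it contains subarcs of a fixed positive diameter arbitrarily far along it. We move them into a bounded part of $S$ by powers of $T$. On these arcs the bounded, non-constant, $T$-invariant function $\exp(2\pi iP)$ converges uniformly to a constant, against Koebe's lemma.

The arc $s(T^{j_+}\sigma)$ therefore ends at $\zeta_0+j_+$, and it divides $S_+$ into a left and a right part. The right part contains $s\bigl((x_0+j_+,+\infty)\times(c,c_+)\bigr)$. Let $\sigma'=\{x_0\}\times[c_+-2\delta_+,c_+)$. By \eqref{twist} and \eqref{section}, the path $\widehat F^{n_+}(s(\sigma'))$ starts in the right part. Its projection $F^{n_+}(\sigma')$ lies in $\{x>x_0+j_+,\ y>c\}$, so the path never leaves that part. Looking at its endpoint, we get
\[
\operatorname{Re}\widehat F^{n_+}(\zeta_0)\ge\operatorname{Re}\zeta_0+j_+.
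\]
Hence the translation number of $\widehat F$ on the upper boundary is at least $j_+/n_+$. In the same way, on the lower boundary it is at most $j_-/n_-$.

\emph{Step 3. Two orbits.} By Step 2, the map $\Phi=T^{-p}\widehat F^q$ moves the boundary lines as required in Lemma~\ref{PB}, and we can take $\lambda=P^*(y\,dx)$. The group generated by $\widehat F$ and $T$ acts on $\Fix\Phi$. Its orbits are finite modulo $T$, and it preserves the indices of isolated fixed points. So it has at least two orbits: this is clear if $\Fix\Phi$ is infinite modulo $T$, and follows from Lemma~\ref{PB} otherwise.

These orbits project to orbits of $(p,q)$-points, which are distinct because $P$ is injective on $\Fix\Phi$. Indeed, let $\zeta$ and $\gamma\zeta$ be fixed, with $\gamma$ a deck transformation of $P$. The deck transformation $\Phi\gamma\Phi^{-1}$ sends $\zeta$ to $\gamma\zeta$, so it equals $\gamma$, and all the points $\gamma^k\zeta$ are fixed. Since $\Fix\Phi\subset S$ is compact modulo $T$ and $PT=TP$, each fiber of $P$ contains finitely many fixed points. So $\gamma$ has finite order. As it acts freely on a disk, it is the identity.

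\emph{Step 4. Linking numbers.} The parts of $\Lambda$ above and below $B$ are both invariant, since $F(\Gamma_\pm)\subset B$. Let $z\in\Lambda$ be a periodic point with $y(z)\ge c_+$, regarded as a point of the strip. For $y(w)<y(z)$, let $A(w,z)$ be the determination of $\frac1{2\pi}\arg(e(z)-e(w))$ at distance less than $1/4$ from $x(z)$. The identity
\[
\omega(w,z)=A(Fw,Fz)-A(w,z)
\]
holds when $y(w)=a$, because then $F_tw$ is lower than $F_tz$ for all $t$. By continuity it holds on the region between $\{y=a\}$ and $\Gamma_+$, whose image lies in $\{y<c_+\}$.

Since $S$ is simply connected and $P(S)$ avoids $\Lambda$, there is a continuous determination $\widehat A(\zeta,z)$ of $\frac1{2\pi}\arg(e(z)-e(P\zeta))$ on $S$ with $\widehat A(s(w),z)=A(w,z)$ for $w\in B$. It satisfies
\begin{gather*}
\widehat A(T\zeta,z)=\widehat A(\zeta,z),\qquad\widehat A(\zeta,Tz)=\widehat A(\zeta,z)+1,\\
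\omega(P\zeta,z)=\widehat A(\widehat F\zeta,Fz)-\widehat A(\zeta,z).
\end{gather*}
Indeed, in each identity the two sides are continuous in $\zeta$, differ by an integer, and agree on $s(\Gamma_+)$. For $\zeta\in\Fix\Phi$, summing over a common period gives $\lk(P\zeta,z)=\rot(z)$.

If $y(z)\le c_-$, we use the determination of $\frac1{2\pi}\arg(e(w)-e(z))$ close to $x(w)$, starting from $\{y=b\}$ and $\Gamma_-$. The roles of $\zeta$ and $z$ in the first two identities are then exchanged, and $\lk(P\zeta,z)=p/q$.
\end{proof}

\subsection{Linking numbers and confinement}

We rely on the following combination of \cite[Section~1.3]{BCL} and \cite{LC}. \emph{Let $g$ be the time-one map of an isotopy, starting at the identity, of an oriented surface without boundary. Then there is an isotopy $I$ from the identity to $g$, whose trajectories are homotopic with fixed endpoints to the original ones, together with a closed set fixed pointwise throughout $I$, such that the complement of this set carries an oriented topological foliation with the following property: in this complement, every trajectory of $I$ is homotopic with fixed endpoints to a path which crosses the leaves transversally, always from the same side.}

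\begin{proposition}\label{confinement}
Let $F$ be admissible, let $m$ and $n\ge1$ be integers, and let $d\in(a,b]$ be such that
\begin{equation}\label{fast}
x(F^nz)>x(z)+m+1\quad\text{whenever }y(z)\ge d.
\end{equation}
Let $w\notin\partial\A$ be a periodic point with $\rot(w)<m/n$, such that $\lk(w,z)\le m/n$ for every $(m,n)$-point $z$. Then the orbit of $w$ is contained in $\{y<d\}$.
\end{proposition}

\begin{proof}
The assumptions hold for all points in the orbit of $w$, so we may suppose that $w$ is a highest one. Assume by contradiction that $y(w)\ge d$. Choose $d'\in(a,y(w))$ such that the inequality in \eqref{fast} holds for $y(z)\ge d'$ and no point of the orbit has height in $[d',y(w))$.

\emph{Step 1. Insertion of a twist.} Extend the isotopy to $\R^2$ by
\[
F_t(x,y)=\begin{cases}F_t(x,a)+(0,\,y-a),&y<a,\\ F_t(x,b)+(t(y-b),\,y-b),&y>b.\end{cases}
\]
Let $\chi\colon\R\to[0,1]$ be smooth, with $\chi=0$ up to $d'$ and $\chi=1$ from $y(w)$ on. Set
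\[
D_t(x,y)=(x-t\chi(y),y),\qquad G=T^{-m}F^nD_1.
\]
We join the identity to $G$ by following first $D_t$, then $n$ times $F_t$, and then the translations by $(-mt,0)$. Through $e$, this gives an isotopy of $\C$ fixing $0$. Its time-one map $g$ preserves the measure $\min\{1,\exp(y-a)\}\,dx\,dy$, which is finite on compact subsets of $\C$ and positive on open sets. We denote by $\lk_g$ the linking numbers for this isotopy. Any isotopy fixing $0$ and with the same lift $G$ gives the same numbers: the difference of the two functions $\omega$ is continuous and integer-valued on the connected space of pairs of distinct points of $\C$, and it vanishes when one of the points is $0$.

Let $\Sigma_0=e(\Fix G)\cup\{0\}$. By the choice of $d'$, the map $G$ moves all points of $\{y\ge d'\}$ to the right. So a point of $\Sigma_0$ either comes from an $(m,n)$-point of height less than $d'$, or lies in the disk bounded by $e(\{y=a\})$. In the second case its linking number with $w$ is $\rot(w)$. In both cases $\lk(w,z)\le m/n$.

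On the orbit of $w$ the function $\chi$ takes only the values $0$ and $1$, so there $g$ coincides with $f^n$, and $w$ is periodic for $g$. The isotopy $D_t$ fixes $\Sigma_0$ and the lower points of this orbit, while it takes each point of height $y(w)$ once around $\Sigma_0$ in the negative direction. If $\nu>0$ is the proportion of such points in the $g$-orbit of $w$, then
\begin{equation}\label{negative}
\lk_g(w,z)=n\lk(w,z)-m-\nu<0\qquad\text{for all }z\in\Sigma_0.
\end{equation}
On the other hand, on a suitable line above height $b$ the map $G$ is the translation by a positive integer. A point $w'$ of this line gives a fixed point of $g$ with
\begin{equation}\label{positive}
\lk_g(w',z)>0\qquad\text{for all }z\in\Sigma_0.
\end{equation}

\emph{Step 2. The foliation.} Apply the result quoted above on $\C\setminus\{0\}$. We get an isotopy $I$ with lift $G$, fixing a closed set $\Sigma$ with $0\in\Sigma\subset\Sigma_0$, and a foliation of $\C\setminus\Sigma$. There is no closed leaf. Indeed, transverse paths could cross it in one direction only, so $g$ or $g^{-1}$ would map the closed disk that it bounds into its interior, against the invariance of the measure.

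The closed trajectories of $w$ and $w'$ under $I$ are homotopic in $\C\setminus\Sigma$ to transverse loops $\beta$ and $\beta'$. Let $W(z)$ and $W'(z)$ be the winding numbers of these loops around $z$. By \eqref{negative} and \eqref{positive}, we have $W<0<W'$ near $\Sigma$. Reversing the orientation of the leaves if necessary, $W$ increases each time a leaf crosses $\beta$, and $W'$ increases each time a leaf crosses $\beta'$.

Using a flow box at a boundary point of the unbounded component of $\C\setminus(\beta\cup\beta')$, we find a point in this component whose leaf meets $\beta\cup\beta'$. At this point $W=W'=0$. Suppose that the forward half-leaf meets one of the loops. From then on, away from the crossings, it satisfies $W\ge0$ and $W+W'\ge1$. So it is bounded and stays away from $\Sigma$. If instead the backward half-leaf meets a loop, it eventually satisfies $W'\le0$ and $W+W'\le-1$, with the same conclusion. In either case the Poincar\'e--Bendixson theorem gives a closed leaf, a contradiction.
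\end{proof}

We can now combine the two propositions.

\begin{proof}[Proof of Theorem~\ref{annulus}]
Let $\delta=1/(\ell n)$, so that $n\rho$ varies by at most $1$ on intervals of length $\delta$. The bounds on $\mu_1$ and $\mu_2$ give, for all $z$,
\begin{equation}\label{iterate}
\max_{0\le i\le n}|y(F^iz)-y(z)|\le\delta,\qquad|x(F^nz)-x(z)-n\rho(y(z))|\le2.
\end{equation}
Let $k=\lfloor np/q\rfloor$. Let $\Lambda_+$ consist of the upper boundary and the $(k+8,n)$-points, and let $\Lambda_-$ consist of the lower boundary and the $(k-8,n)$-points. These sets are compact and invariant, with $n\rho\ge k+6$ on $\Lambda_+$ and $n\rho\le k-6$ on $\Lambda_-$. Set
\[
\Lambda=\Lambda_-\cup\Lambda_+,\qquad c_+=\min y(\Lambda_+),\qquad c_-=\max\bigl(y(\Lambda_-)\cap[a,c_+]\bigr).
\]
Then $(c_-,c_+)$ is a component of $[a,b]\setminus y(\Lambda)$, of length at least $12\delta$. Within distance $2\delta$ of $c_+$ we have $n\rho\ge k+4$, and within distance $2\delta$ of $c_-$ we have $n\rho\le k-4$. By \eqref{iterate}, condition \eqref{twist} holds with $\delta_\pm=\delta$, $n_\pm=n$ and $j_\pm=k\pm1$. Proposition~\ref{existence} gives two orbits of $(p,q)$-points, simply linked with all the $(k\pm8,n)$-points.

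For $y>y_+$ we have $n\rho(y)>k+12$, so \eqref{fast} holds with $m=k+8$ and any $d\in(y_+,b]$. By Proposition~\ref{confinement}, both orbits lie in $\{y\le y_+\}$. For $y<y_-$ we have $n\rho(y)<k-11$, and hence $x(F^nz)<x(z)+(k-8)-1$. Applying Proposition~\ref{confinement} after the reflection $(x,y)\mapsto(-x,-y)$, with $m=8-k$, we find that both orbits lie in $\{y\ge y_-\}$.
\end{proof}

\section{The main result: closed orbits between two invariant tori}\label{sec3}

\subsection{Preliminaries for the unperturbed problem}

We work in the setting of \cite[Section~3]{BDF}. Let $\cH_0$ be as in \eqref{H0}, with $r$ in an open subinterval of $(0,+\infty)$ and $\vartheta\in\R/2\pi\Z$. For energy $H^*$ and angular momentum $L$, the radial motion obeys
\[
\frac12\dot r^2+Z(r;L)=0,\qquad Z(r;L)=\Bigl(\frac{L^2}{2r^2}-V(r)-H^*\Bigr)\alpha(r).
\]
We assume that for $L$ in an open interval $\mathcal I\subset(0,+\infty)$ there are $r_-(L)<r_0(L)<r_+(L)$, depending continuously on $L$, such that $r_\pm(L)$ are simple zeros of $Z(\cdot;L)$ and $Z(\cdot;L)<0$ between them. This follows from hypothesis $(\star)$ of \cite{BDF}. The radial oscillation between $r_-(L)$ and $r_+(L)$ defines an invariant torus $\cT_L$, with rotation number
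\[
\rho(L)=\frac{\Theta(H^*,L)}{2\pi}=\frac{L}{\sqrt2\,\pi}\int_{r_-(L)}^{r_+(L)}\frac{dr}{r^2\sqrt{-Z(r;L)}}.
\]
The functions $r_\pm$, $\rho$ and the radial period are smooth, by the implicit function theorem.

A closed orbit near these tori has \emph{type $(p,q)$} if, in its minimal period, $\vartheta$ increases by $2\pi p$ and the curve $(r-r_0(p_\vartheta),p_r)$ makes $q$ clockwise turns around the origin. Closed orbits are distinct if their images in phase space are distinct.

\subsection{Statement and proof}

\begin{theorem}\label{main}
Let $J\subset\mathcal I$ be a compact interval, and let $\cU$ be an open neighborhood of $\bigcup_{L\in J}\cT_L$. There are $\eps_0,C>0$ with the following property. Let $0<\eps\le\eps_0$, and let $\cH\in\cC^2(\cU)$ satisfy $\|\cH-\cH_0\|_{\cC^1(\cU)}\le\eps$. Then, for all $L_1,L_2\in J$ and all $p/q$ such that
\begin{equation}\label{range}
\rho(L_1)+C\sqrt\eps\le\frac pq\le\rho(L_2)-C\sqrt\eps,
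\end{equation}
the Hamiltonian system of $\cH$ has two distinct closed orbits in $\cU$, of energy $H^*$ and type $(p,q)$, along which $p_\vartheta$ stays strictly between $L_1$ and $L_2$.
\end{theorem}

\begin{proof}
Let $\ell\ge1$ be a Lipschitz constant for $\rho$ on $J$, and let $\delta=\sqrt\eps$. The constants below, and the smallness of $\eps_0$, depend only on $\cH_0$, $H^*$, $J$ and $\cU$. We assume that $L_1<L_2$, and we set
\[
x=\vartheta/2\pi,\qquad y=p_\vartheta,\qquad[a,b]=[L_1,L_2].
\]
If $L_1>L_2$, one takes $y=-p_\vartheta$ instead. We will choose $C\ge3\ell$, so that \eqref{range} forces $b-a\ge6\delta$.

Take a smooth function $\chi\colon\R\to[0,1]$, supported in $[a+\delta,b-\delta]$, equal to $1$ on $[a+2\delta,b-2\delta]$, and with $|\chi'|\le2/\delta$. Define
\[
\cH'=\cH_0+\chi(y)\,(\cH-\cH_0).
\]
The Hamiltonian vector field of $\cH'$ is of class $\cC^1$. It differs from that of $\cH_0$ by $O(\delta)$ in the uniform norm, and it satisfies $\dot y=O(\eps)$. Its flow preserves $\{a\le y\le b\}$ and is the unperturbed one near $y=a$ and $y=b$.

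At $r=r_+(L)$, $p_r=0$, $p_\vartheta=L$ we have $\partial_r\cH_0=\partial_rZ/\alpha>0$. So, in a fixed neighborhood of these points, the equations $\cH'=H^*$ and $p_r=0$ determine $r=r_++O(\eps)$ as a $\cC^2$ function of $(x,y)\in\A$. On this annulus $\dot p_r$ is negative and bounded away from zero, and the symplectic form restricts to a constant multiple of $dx\wedge dy$.

By Gronwall's lemma, on bounded time intervals the solutions starting on the annulus stay within $O(\delta)$ of unperturbed solutions on the tori. Only the Lipschitz constant of the unperturbed field enters this estimate. Hence they return to the annulus after one radial oscillation, both in the future and in the past, and the return times are within $O(\delta)$ of the unperturbed ones. The first return map is thus an area-preserving $\cC^1$ diffeomorphism of $\A$. The lift obtained by following $\vartheta$ along the flow is admissible, and it has the form considered in Theorem~\ref{annulus}, with
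\[
|\mu_1|\le C_0\delta,\qquad|\mu_2|\le C_0\delta^2.
\]
We take $C_0$ so that $y$ also varies by at most $C_0\delta^2$ between consecutive returns.

Let $C_1=\max\{C_0,\sqrt{\ell C_0}\}$, $n=\lfloor1/(C_1\delta)\rfloor$ and $C=24C_1+3\ell$. For small $\eps$ we have $C_1\delta\le1/n\le2C_1\delta$. So Theorem~\ref{annulus} applies, and gives two orbits of $(p,q)$-points in $\{y_-\le y\le y_+\}$. By \eqref{range},
\[
\ell(b-y_+)\ge\rho(b)-\rho(y_+)\ge C\delta-\frac{12}n\ge3\ell\delta,
\]
and similarly $y_--a\ge3\delta$. For small $\eps$ we also have $C_0\delta^2<\delta$. The two corresponding closed orbits of $\cH'$ then lie in $\{a+2\delta<y<b-2\delta\}$, where $\cH'=\cH$. They close up after $q$ returns and not before, since $p$ and $q$ are coprime. So they have type $(p,q)$.
\end{proof}

Theorem~\ref{main} contains \cite[Theorem~3.3]{BDF}, because under \eqref{nondeg} the value $\rho(L^*)$ is interior to the image of any neighborhood of $L^*$. In that case it also locates the orbits. For $p/q$ near $\rho(L^*)$, let $L_{p/q}$ be the solution near $L^*$ of $\rho(L)=p/q$. Taking $L_1$ and $L_2$ on the two sides of $L_{p/q}$, we get
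\[
\sup_t|p_\vartheta(t)-L_{p/q}|\le C'\sqrt\eps,
\]
with $C'$ independent of $p$ and $q$.

The theorem also yields necessary and sufficient conditions. Let $K$ be a compact interval of positive length. We say that $K$ \emph{persists over $J$} if, for every neighborhood $\cU$ as above, every $\cH\in\cC^2(\cU)$ which is sufficiently $\cC^1$-close to $\cH_0$ has, for all $p/q\in K$, a closed orbit of energy $H^*$ and type $(p,q)$ in $\cU\cap\{p_\vartheta\in J\}$.

\begin{corollary}\label{cor}
The following statements hold.
\begin{itemize}
\item[$(i)$] $K$ persists over $J$ if and only if $K$ is contained in the interior of $\rho(J)$.
\item[$(ii)$] Let $L^*\in\mathcal I$. If $\rho$ is not constant near $L^*$, then, for every neighborhood $\cU$ of $\cT_{L^*}$, every $\cH\in\cC^2(\cU)$ sufficiently $\cC^1$-close to $\cH_0$ has infinitely many closed orbits of energy $H^*$ in $\cU$. If $\rho$ is constant near $L^*$, there is a neighborhood in which arbitrarily $\cC^\infty$-small perturbations can have none.
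\end{itemize}
\end{corollary}

\begin{proof}
The existence statements follow from Theorem~\ref{main}, with $L_1$ and $L_2$ points of minimum and maximum of $\rho$ on $J$. In $(ii)$ we take for $J$ a small interval around $L^*$.

For the converse statements, replace $\alpha$ by $s^{-2}\alpha$ in \eqref{H0}, with $s$ close to $1$. This leaves $r_\pm$ unchanged and multiplies $\rho$ by $s$. If $\cU$ is small, all orbits of energy $H^*$ in $\cU$ lie on the deformed tori. If $\max K\ge\max_J\rho$, then for $s<1$ some rational number in $K$ is not in $s\rho(J)$. If $\min K\le\min_J\rho$, the same happens for $s>1$. If $\rho$ is constant, we choose $s$ so that $s\rho$ is irrational.
\end{proof}

\begin{remark}\label{sharp}
Theorem~\ref{main} is sharp even for smooth perturbations of non-degenerate systems. Let $\rho(L^*)=k/n$, in lowest terms, and let $\rho'(L^*)\ne0$. Near $\cT_{L^*}$ take action-angle variables in which $I_2=p_\vartheta$, the angle $\varphi_1$ is the radial phase, and $\varphi_2-\vartheta$ is a single-valued function. Then $\cH_0=\mathcal K_0(I_1,I_2)$, and the energy level is $I_1+h(I_2)=0$, with $h'=\rho$. Consider
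\[
\cH=\mathcal K_0(I_1+\eps\cos\psi,\,I_2),\qquad\psi=n\varphi_2-k\varphi_1.
\]
With $\varphi_1$ as time, the motion at energy $H^*$ solves the pendulum-like system
\[
\psi'=n\rho(I_2)-k,\qquad I_2'=\eps n\sin\psi,
\]
which preserves $h(I_2)-\frac knI_2+\eps\cos\psi$.

On a closed orbit with $p/q\neq k/n$, the angle $\psi$ takes all values. So $h(I_2)-\frac knI_2$ oscillates by $2\eps$. As this function has a critical point at $L^*$, we get $\max|I_2-L^*|\ge c\sqrt\eps$ for some $c>0$. No such orbit stays between $L^*-c\sqrt\eps/2$ and $L^*+c\sqrt\eps/2$, although the values of $\rho$ at these points differ by an amount of order $\sqrt\eps$. Hence the margin in \eqref{range} cannot be replaced by $o(\sqrt\eps)$.

Orbits of type $(k,n)$ correspond to solutions for which $\psi$ and $I_2$ are $2\pi n$-periodic. The librations of the pendulum have period at least of order $\eps^{-1/2}$, so only the equilibria $\psi=0$ and $\psi=\pi$ qualify. Thus there are exactly two closed orbits of this type.

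Finally, $\cC^0$-smallness is not enough. Compose $\cH_0$ with a smooth non-decreasing function, uniformly close to the identity and equal to $H^*$ near $H^*$. The new level $H^*$ consists of equilibria.
\hfill$\lhd$
\end{remark}

\begin{example}[An infinitely degenerate torus]
Let $\alpha\equiv1$, and take a torus $\cT_{L^*}$ of Keplerian ellipses with apocenter distance $r_1$. Let $V(r)=1/r+v(r)$, where $v$ is smooth, zero for $r\le r_1$ and positive for $r>r_1$. Then $\rho=1$ for $L\ge L^*$, so all the derivatives of $\rho$ vanish at $L^*$. The area $\mathcal A(L)$ enclosed by the radial orbit in the $(r,p_r)$-plane satisfies $\mathcal A'=-2\pi\rho$. It equals the Keplerian area at $L^*$ and exceeds it for $L$ slightly smaller. So $\rho$ is not constant near $L^*$. By Corollary~\ref{cor}, for every $U$ of class $\cC^2$ with small $\cC^1$ norm, the equation
\[
\ddot x=V'(|x|)\frac{x}{|x|}+\nabla U(x)
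\]
has infinitely many closed orbits of energy $H^*$ near $\cT_{L^*}$.
\end{example}

\section{Closed equatorial geodesics for perturbations of the Schwarzschild metric}\label{sec4}

Equatorial timelike geodesics with particle energy $E$ correspond to the level $\cH_0=-1/2$ of
\[
\cH_0(r,\phi,p_r,p_\phi)=\frac12\Bigl(\alpha(r)p_r^2+\frac{p_\phi^2}{r^2}-\frac{E^2}{\alpha(r)}\Bigr),\qquad\alpha(r)=1-\frac{2M}r,\quad r>2M;
\]
see \cite[Section~4.1]{BDF}. It is classical that radial oscillations exist exactly when $8/9<E^2<1$, and we fix such an $E$.

\subsection{The unperturbed problem: monotonicity of the apsidal angle}

Set $u=2M/r$, $\lambda=4M^2/L^2$ and $\kappa=1-E^2\in(0,1/9)$. The orbits satisfy
\begin{equation}\label{cubic}
\Bigl(\frac{du}{d\phi}\Bigr)^2=u^3-u^2+\lambda(u-\kappa).
\end{equation}
The zeros of this cubic in $(0,1)$ are the solutions in $(\kappa,1)$ of $k(u)=\lambda$, where
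\[
k(u)=\frac{u^2(1-u)}{u-\kappa},\qquad k'(u)=\frac{u\bigl(-2u^2+(1+3\kappa)u-2\kappa\bigr)}{(u-\kappa)^2}.
\]
The critical points of $k$ are
\[
u_\pm=\frac{1+3\kappa\pm\sqrt{(1-\kappa)(1-9\kappa)}}4\in(\kappa,1).
\]
The function $k$ decreases from $+\infty$ to $k(u_-)$, increases to $k(u_+)$, and then decreases to $0$. So the cubic has three simple zeros $u_1<u_2<u_3$ in $(0,1)$ precisely when
\[
L\in\mathcal I_E:=\Bigl(\frac{2M}{\sqrt{k(u_+)}},\frac{2M}{\sqrt{k(u_-)}}\Bigr).
\]
The oscillation between $u_1$ and $u_2$ gives the torus $\cT_L$. The values $u_-$ and $u_+$ correspond to the stable and to the unstable circular orbit.

The next statement agrees with the familiar picture of these orbits in \cite{LPG,LY}, where the limit values can also be found. We give a short proof.

\begin{proposition}\label{monotone}
We have $\rho'(L)<0$ for all $L\in\mathcal I_E$, and $\rho(\mathcal I_E)=(\rho_E,+\infty)$, where $\rho_E=(1-3u_-)^{-1/2}$.
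\end{proposition}

\begin{proof}
Let $\mu=(3u_3-1)/2$ and $\nu=(u_2-u_1)/2$. Since $u_1+u_2+u_3=1$, the substitution $u=(u_1+u_2)/2-\nu\cos t$ in \eqref{cubic} gives
\[
\rho=\frac1\pi\int_0^\pi\frac{dt}{\sqrt{\mu+\nu\cos t}},\qquad\mu>\nu>0.
\]
This expression has negative derivative in $\mu$. Pairing $t$ with $\pi-t$, we see that it has positive derivative in $\nu$. Moreover $du_i/d\lambda=1/k'(u_i)$ is negative for $i=1,3$ and positive for $i=2$. So $d\mu/d\lambda<0<d\nu/d\lambda$, and $d\rho/d\lambda>0$, that is, $\rho'(L)<0$. As $\lambda\to k(u_-)$, we have $\nu\to0$ and $\mu\to1-3u_->0$. As $\lambda\to k(u_+)$, we have $\mu-\nu=u_3-u_2\to0$, and the integral diverges.
\end{proof}

\subsection{The perturbed problem: a half-line of rotation numbers}

By Theorem~\ref{main}, every compact subinterval of $(\rho_E,+\infty)$ persists. We now remove the upper bound. Here radial oscillations are counted as turns of $(r,p_r)$ around the point $(2M/u_-,0)$, which is enclosed by all the unperturbed radial orbits.

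\begin{theorem}\label{schw}
Let $8/9<E^2<1$ and $\rho_0>\rho_E$. Let $\cU$ be an open neighborhood of the compact set $\overline{\bigcup_{L\in\mathcal I_E}\cT_L}$. There is $\eps^*>0$ such that every $\cH\in\cC^2(\cU)$ with $\|\cH-\cH_0\|_{\cC^1(\cU)}\le\eps^*$ has, for every $p/q\ge\rho_0$, two distinct closed orbits of energy $-1/2$ and type $(p,q)$.
\end{theorem}

\begin{proof}
\emph{Step 1. The azimuth as time.} Use the canonical variables $\xi=\int dr/(r\sqrt\alpha)$ and $\eta=r\sqrt\alpha\,p_r$. For $p_\phi>0$, the unperturbed energy level is $p_\phi=-K_0(\xi,\eta)$, where
\[
K_0=\psi(\eta^2+W(\xi)),\qquad\psi(t)=-\sqrt{-t},\qquad W=-\frac{4M^2(u-\kappa)}{u^2(1-u)}.
\]
The function $W$ has a local maximum at $\xi_1$, corresponding to $u_+$, and a local minimum at $\xi_2>\xi_1$, corresponding to $u_-$. Outside $[\xi_1,\xi_2]$ we have $W'>0$. The closure of the union of the tori projects onto
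\[
Q=\{\xi\ge\xi_1,\ \eta^2+W(\xi)\le W(\xi_1)\},
\]
the compact region bounded by a homoclinic loop around $O=(\xi_2,0)$.

Let $\eps=\|\cH-\cH_0\|_{\cC^1(\cU)}$. Since $\partial_{p_\phi}\cH_0>0$, over a fixed small neighborhood $N$ of $Q$ we can solve $\cH=-1/2$ as $p_\phi=-K(\phi,\xi,\eta)$. The function $K$ is of class $\cC^2$ and $2\pi$-periodic in $\phi$, and $\|K-K_0\|_{\cC^1}=O(\eps)$. By isoenergetic reduction \cite[Section~45]{Ar}, we have to find $2\pi p$-periodic solutions of the Hamiltonian system of $K$ which make $q$ clockwise turns around $O$.

We extend $K_0$ from $N$ to $\R^2$ by extending $\psi$ and $W$ to smooth functions on $\R$, affine near $\pm\infty$ and without new critical points. The bounded orbits of $K_0$ then fill exactly $Q$.

\emph{Step 2. Truncation and a priori bounds.} In the interior of $Q$ minus $O$, take action-angle variables $(x,y)$. Here $x\in\R/\Z$ increases along the flow, and $-y$ is the area enclosed by the orbit. The unperturbed time-$2\pi$ map is $(x,y)\mapsto(x+\varrho(y),y)$, with $\varrho=1/\rho$. By Proposition~\ref{monotone}, $\varrho$ is strictly increasing and tends to $1/\rho_E$ as $y\to0^-$. Choose levels $y_0<d<b<0$ such that $\varrho(y_0)=m/n>1/\rho_0$ is rational. Multiplying $m$ and $n$ by a large integer, we may assume that
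\[
\frac{m-1}n>\frac1{\rho_0},\qquad n\varrho(d)>m+2.
\]
Fix $\delta>0$ such that the level $y_0-6\delta$ exists and $n\varrho(y_0-6\delta)>m-1/2$. In what follows, the sets $\{y>d\}$ and $\{y>b\}$ are understood to include $O$.

Let $\chi$ be a smooth function with compact support in $N$, vanishing near the closure of $\{y>b\}$ and equal to $1$ on an open neighborhood $N'$ of $Q\setminus\{y>d\}$. Set $K'=K_0+\chi(K-K_0)$. Its vector field grows at most linearly, so its flow is complete. Fix a compact set $\mathcal R=\{\xi\ge\xi_0,\ K_0\le c\}$ containing $\overline N$ in its interior.

Every periodic solution of $K'$ lies in $\mathcal R$. Indeed, if the minimum of $\xi$ were attained outside $N$, we would have $\eta=0$ and $W'(\xi)\le0$ there, which places the point in $Q$. So the minimum is attained in $N$, and the claim follows because $K_0$ is conserved outside $N$. By the Arzel\`a--Ascoli theorem, as $\eps\to0$ periodic solutions subconverge locally uniformly to bounded solutions of $K_0$. Using also continuous dependence on $[0,2\pi n]$, we can fix $\eps^*$ so that, for $\eps\le\eps^*$:
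\begin{itemize}
\item[(a)] a periodic solution which avoids $\{y>d\}$ at the times $2\pi\Z$ lies entirely in $N'$;
\item[(b)] a $2\pi n$-periodic solution which avoids $\{y>b\}$ and makes $m$ turns around $O$ lies in $\{|y-y_0|<\delta\}$;
\item[(c)] for a solution with $y(0)\in[y_0-3\delta,b]$, the height stays within $\delta$ of $y(0)$ on $[0,2\pi n]$, and $x(2\pi n)-x(0)>m-1$; this increment exceeds $m+1$ if $y(0)\ge d$.
\end{itemize}
The threshold $\eps^*$ will not be changed again.

\emph{Step 3. Closing the annulus.} Now fix $\cH$ and $p/q\ge\rho_0$, and let $\tau=2\pi\max\{p,n\}$. Choose $R$ such that all solutions of $K'$ stay in $\{\xi>-R\}$ for a time $\tau$ before and after any visit to $\mathcal R$. Modify $W$ on $\{\xi<-R\}$ so that it has exactly one more critical point and tends to $+\infty$ as $\xi\to-\infty$. Then $\{K_0\le c\}$ becomes an invariant closed disk, bounded by an orbit of period greater than $\tau$. A solution in this disk which has period at most $\tau$ and winds around $O$ must visit $\mathcal R$. It is therefore unaffected by the modification, and (a) and (b) apply to it.

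Remove $\{y>b\}$ from the disk. By Moser's theorem on area forms \cite{Mo}, the resulting annulus has area-preserving coordinates $(x,y)\in\A$ which are the previous ones on $\{y\ge y_0-5\delta\}$ and are action-angle variables near the outer boundary $\{y=a\}$. The lift $F$ of the time-$2\pi$ map defined by the flow is admissible. Near $\{y=a\}$ it is integrable, with rotation numbers smaller than $2\pi/\tau\le q/p$.

Let $\Lambda$ consist of $\partial\A$ and the $(m,n)$-points. Let $(c_-,c_+)$ be the component of $[a,b]\setminus y(\Lambda)$ with $c_-=a$; by (b), $c_+\ge y_0-\delta$. By (c), condition \eqref{twist} holds at $c_+$ with $\delta_+=\delta$, $n_+=n$ and $j_+=m-1$. It holds at $c_-$ with $\delta_-$ small and with $j_-/n_-$ strictly between the rotation number of $\{y=a\}$ and $q/p$. Since $q/p<(m-1)/n$, Proposition~\ref{existence} gives two orbits of $(q,p)$-points, simply linked with all the $(m,n)$-points. By (c) and Proposition~\ref{confinement}, they lie in $\{y<d\}$. By (a), the corresponding solutions lie in $N'$, where $K'=K$. They give two distinct closed orbits of $\cH$, of type $(p,q)$.
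\end{proof}

\begin{remark}
Consider a stationary Lorentzian metric of class $\cC^2$ for which the equatorial hypersurface is totally geodesic, for instance because of a reflection symmetry. Suppose that it is $\cC^1$-close to the Schwarzschild metric on a large enough compact shell in $\{r>2M\}$. Fixing the momentum conjugate to the coordinate time in the geodesic Hamiltonian of the induced metric, we obtain a function $\cH$ as in Theorem~\ref{schw}. So, for each $p/q\ge\rho_0$, there are two equatorial timelike geodesics with particle energy $E$ whose spatial motion is closed and of type $(p,q)$. This includes the metrics of \cite[Theorem~4.9]{BDF}. The bound $\rho_E$ cannot be lowered, as Proposition~\ref{monotone} shows for the unperturbed metric.
\hfill$\lhd$
\end{remark}

\end{document}
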